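# Constant mean curvature immersions into hyperbolic 3-manifolds at and beyond the critical value 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $|c|<1$, immersions of a closed surface with constant mean curvature $c$ into germs of hyperbolic 3-manifolds are parametrized by the tangent bundle of Teichmüller space. We solve the critical case $|c|=1$ in every genus. We determine which tangent vectors are realized and all the immersions realizing them. We also describe the degeneration as $|c|\to1^-$ by a convergent expansion. For $|c|>1$ we prove an obstruction in terms of the Teichmüller norm, and a multiplicity theorem based on a Moser–Trudinger inequality with movable zeros.

## 1. Introduction

Let $X$ be a closed Riemann surface of genus $g\ge2$, with canonical bundle $K$ and hyperbolic metric $g_X=\lambda|dz|^2$. Norms, integrals and $\Delta$ refer to $g_X$, which has area $4\pi(g-1)$.

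A tangent vector $\beta\in H^1(X,K^{-1})$ to Teichmüller space is represented by Beltrami differentials $b$. It pairs with $q\in H^0(K^2)$ by $\langle\beta,q\rangle=\int bq\,dx\,dy$. For $t=1-c^2$, consider
$$
\Delta u+2-2te^u-8e^u|b|^2=0,\qquad b\in\beta,\qquad q:=e^u\lambda\bar b\,dz^2\ \text{ holomorphic}. \tag{$P_t$}
$$
These are the Gauss–Codazzi equations for an immersion of constant mean curvature $c$ into a germ of hyperbolic 3-manifold. The induced metric is $e^ug_X$, and the Hopf differential is a constant multiple of $q$ [GU, HLT]. The solutions are the critical points of
$$
\mathcal D_t(u,b)=\int\Big(\tfrac14|\nabla u|^2-u+te^u+4e^u|b|^2\Big),\qquad b\in\beta .
$$
For $\beta=0$ and $t\le0$, integration shows that there is no solution. We assume $\beta\neq0$ throughout.

For an effective divisor $D$, let $\langle D\rangle\subset H^1(K^{-1})$ be the annihilator of $H^0(K^2(-D))$. The **secant rank** of $\beta$ is
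$$m=m(\beta)=\min\{\deg D:\ \beta\in\langle D\rangle\}.$$
A divisor attaining the minimum is called *minimal*. We have $1\le m\le g-1+\lfloor g/2\rfloor$, with equality on the right for generic $\beta$ (Lemma 4).

### Previous results

For $t>0$, problem $(P_t)$ has exactly one solution $(u_t,b_t)$. This was proposed by Gonçalves and Uhlenbeck [GU] and proved by Huang, Lucia and Tarantello [HLT].

Tarantello [T] began the study of $t=0$ and proved existence for $g=2$, $m=2$. She introduced $\rho(\beta)=\lim_{t\to0^+}4\int e^{u_t}|b_t|^2$ and asked for its value. She also asked whether $\rho(\beta)=4\pi(g-1)$ implies that $\mathcal D_0$ is bounded below, and when the infimum is attained.

Tarantello and Trapani [TT1] proved existence for $g=2$ outside the six lines $\langle p\rangle$ given by the Weierstrass points, and announced that this condition is necessary. They also proved existence for $g=3$, $m\geq3$, and conjectured that $m\ge g$ suffices in every genus. In [TT2] they proved existence in every genus outside a proper analytic subvariety. The blow-up profile in higher genus was left open. See also the survey [TT3].

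For $|c|>1$, existence is posed as an open problem in [T], and I know of no later result with prescribed $\beta$.

### New results

We distinguish four types of classes.

| type | condition |
|---|---|
| stable | $m\ge g$ |
| split | $m=g-1$, with more than one minimal divisor |
| nonsplit | $m=g-1$, with exactly one minimal divisor |
| unstable | $m\le g-2$ (the minimal divisor is then unique) |

**Theorem 1 (the case $|c|=1$).**

(a) $(P_0)$ has a solution if and only if $\beta$ is stable or split. The split classes are exactly the functionals
$$q\mapsto\sum_{p\in \operatorname{supp}D}\operatorname{Res}_p(q/\omega),$$
where $\omega$ is a holomorphic 1-form with $\operatorname{div}\omega=D+D'$, and $D,D'$ are disjoint effective divisors of degree $g-1$.

(b) If $\beta$ is stable, the solution is unique. If $\beta$ is split, the solutions form a copy of $\mathbb R$ or $\mathbb H^3$, on which the area is proper and has a unique minimum. All these solutions minimize $\mathcal D_0$.

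(c) $\mathcal D_0$ is bounded below if and only if $m\ge g-1$.

**Theorem 2 (the limit $|c|\to1^-$).**

(a) If $\beta$ is stable or split, $(u_t,b_t)$ extends real-analytically across $t=0$ as a family of solutions. In the split case it passes through the solution of least area.

(b) Otherwise let $D=\sum n_pp$ be the minimal divisor. Put $\varepsilon=t$ if $\beta$ is unstable and $\varepsilon=\sqrt t$ if $\beta$ is nonsplit. For small $t>0$,
$$
\varepsilon e^{u_t}=\big(e^{\psi/2}|s_2|^2+\varepsilon e^{-\psi/2}|s_1|^2\big)^2. \tag{1}
$$
Here $s_2$ is a fixed holomorphic section of $\mathcal O(D)$ with divisor $D$. The function $\psi$ and the smooth section $s_1$ of $K(-D)$ are real-analytic in $\varepsilon$ at $\varepsilon=0$, in every $C^j$ norm, and $s_1$ does not vanish on $D$. As $t\to0^+$:

- $\varepsilon e^{u_t}g_X$ converges to a metric with cone angles $2\pi(2n_p+1)$, hyperbolic in the unstable case and flat in the nonsplit case;
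- $8e^{u_t}|b_t|^2\rightharpoonup8\pi\sum n_p\delta_p$ as measures;
- $q_t$ converges to a nonzero differential that vanishes to order exactly $n_p-1$ at each point $p$ of $D$.

Every nonzero effective divisor of degree at most $g-2$ occurs in this way.

(c) In all cases, $\rho(\beta)=4\pi\min\{m,g-1\}$.

Let $\|\beta\|_T=\sup_{q\neq0}|\langle\beta,q\rangle|/\int|q|$ be the Teichmüller norm.

**Theorem 3 (the case $|c|>1$).**

(a) A solution with $|c|>1$ and area $\mathcal A=\int e^u$ satisfies
$$4\|\beta\|_T^2\ge c^2-1+\frac{4\pi(g-1)}{\mathcal A},\qquad (c^2-1)\mathcal A\ge4\pi(g-1-m).$$
In particular, there is no solution if $c^2\ge1+4\|\beta\|_T^2$.

(b) If $\beta$ is stable, there is $c_0(\beta)>1$ such that, for every $c$ with $1<|c|<c_0(\beta)$, there are at least $m-g+2$ solutions. For generic $\beta$ this number is $\lfloor g/2\rfloor+1$.

The problem is invariant under $(u,b,t)\mapsto(u-2\log R,Rb,R^2t)$. So for any fixed $|c|>1$, part (b) applies to all large multiples of a stable class. It follows that for every $X$ and every $|c|\ge1$, the Gonçalves–Uhlenbeck map from immersions to nonzero classes is neither injective nor surjective.

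Theorems 1 and 2 answer the questions of [T] listed above and prove the conjecture of [TT1]. Theorem 3 is not a classification: the exact range of existence for $|c|>1$ remains open.

Two points differ from the literature. First, blow-up need not occur at a single point or with least mass, as was expected in [T]. Second, the uniqueness at $t=0$ asserted in [T, Theorems 2 and 8] and [TT1, Theorem 1] fails for split classes. Section 4 checks this by direct computation. In genus two, the split classes are those in $\langle p\rangle$ with $p$ not a Weierstrass point, and the nonsplit classes are those on the six Weierstrass lines.

### Method and credit

We regard $(u,b)$ as a Hermitian metric on the rank two bundle defined by $\beta$. The Higgs bundle form of $(P_t)$ for $t>0$ is already noted in [HLT, T]. At $t=0$, the criterion in Theorem 1(a) becomes an instance of the Narasimhan–Seshadri theorem [NS], which Li, Song and Xu [LSX] used in the same way for spherical cone metrics. We prove it directly. The link between subbundles and secants is due to Lange and Narasimhan [LN].

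There are two main new steps. Rewriting the equations relative to a maximal subbundle turns the blow-up into a regular perturbation problem (Section 5). The secant rank also controls the constant in a Moser–Trudinger inequality (Section 3), which leads to Theorem 3(b). The min-max scheme there adapts the use of barycenters on a curve from [BDM, BJMR].

## 2. The bundle

### Subbundles

Fix $S$ with $S^2=K$, and let
$$0\to S^{-1}\xrightarrow{\ s\ }V\to S\to0$$
be the extension with class $\beta$. Its determinant is trivial.

By Serre duality, $\beta\in\langle D\rangle$ if and only if $\beta$ maps to zero in $H^1(K^{-1}(D))$. This holds if and only if $S(-D)\to S$ lifts to $V$. The lift is unique when $\deg D<2g-2$. Its saturation is a subbundle $S(-D_1)$ with $D_1\le D$ and $\beta\in\langle D_1\rangle$. Every line subbundle other than $S^{-1}$ arises in this way. Thus a minimal divisor gives a subbundle of degree $g-1-m$, the largest degree among these subbundles.

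For $\deg D\le 2g-3$ we have $H^1(K^2(-D))=0$, and hence $\dim\langle D\rangle=\deg D$.

**Lemma 4.**

(i) An unstable class has a unique minimal divisor.

(ii) The following are equivalent: $\beta$ is split; $V$ is a sum of two line bundles of degree zero; $\beta$ has the residue form in Theorem 1(a).

(iii) $m\le g-1+\lfloor g/2\rfloor\le 2g-2$, and the first inequality is generically an equality.

*Proof.* For distinct line subbundles $L,L'$, the determinant $L\otimes L'\to\mathcal O$ is nonzero. So $\deg L+\deg L'\le0$, with equality exactly when $V=L\oplus L'$. This gives (i) and the first equivalence in (ii).

Suppose $V=L\oplus L'$, with $L=S(-D)$ and $L'=S(-D')$ of degree zero. The two components of $s$ have divisors $D$ and $D'$, which are disjoint because $s$ has no zeros. Since $LL'=\mathcal O$, we have $D+D'=\operatorname{div}\omega$ for some $\omega$.

For any such $D,D',\omega$, the space $H^0(K^2(-D))+H^0(K^2(-D'))$ has dimension $2(2g-2)-g=3g-4$. Hence $\langle D\rangle\cap\langle D'\rangle$ is a line. The residue functional lies on this line by the residue theorem. It is nonzero because $H^0(K^2)\to K^2|_D$ is onto. Finally, a nonzero class on this line gives two distinct subbundles of nonnegative degree, so both have degree zero and $V$ splits. This proves (ii).

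By Nagata's theorem [N], $V$ has a line subbundle of degree at least $-g/2$. For $g\ge3$ it is not $S^{-1}$, which gives the bound in (iii). For $g=2$ the bicanonical image is a plane conic, and every point of the plane lies on a secant. For $j\le2g-3$, the classes with $m\le j$ form a variety of dimension at most $2j$. Comparing with $3g-3$ gives generic equality. ∎

### Metrics

Let $L\subset V$ be any line subbundle, of degree $\mu$. Fix a constant curvature metric on $L$ and a smooth splitting $V=L\oplus L^{-1}$. Let $\theta_0\in\Omega^{0,1}(L^2)$ be the off-diagonal entry of $\bar\partial_V$. Every Hermitian metric $H$ on $V$ with determinant one is uniquely of the form
$$|(x,y)|_H^2=e^{v/2}|x-\zeta y|^2+e^{-v/2}|y|^2,\qquad v\in C^\infty(X,\mathbb R),\quad\zeta\in C^\infty(L^2).$$
In the $H$-orthogonal splitting $(x-\zeta y,y)$, the off-diagonal entry becomes $\theta=\theta_0+\bar\partial\zeta$.

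Take a local holomorphic frame of $L$ with squared norm $\kappa_0$. Put $\kappa=e^v\kappa_0^2$ and $\theta=\vartheta\,d\bar z$, and set $|\theta|^2=\kappa_0^2|\vartheta|^2/\lambda$. In the orthogonal splitting, the Chern connection has matrix
$$
\begin{pmatrix}\frac12\partial\log\kappa&\vartheta\,d\bar z\\-\kappa\bar\vartheta\,dz&-\frac12\partial\log\kappa\end{pmatrix}. \tag{2}
$$
Its curvature $F$ is determined by
$$
iF_{11}=\Big(\frac{\mu}{2(g-1)}-\frac{\Delta v}4+2e^v|\theta|^2\Big)dA,\qquad
iF_{12}=\frac2\kappa\,\partial_z(\kappa\vartheta)\,dx\,dy. \tag{3}
$$

For $L=S^{-1}$ and $\kappa_0=\lambda^{1/2}$, we write $(v,\theta)=(u,b)$. Since $H^0(K^{-1})=0$, this is a bijection between metrics $H$ and pairs $(u,b)$ with $b\in\beta$. By (3), problem $(P_t)$ is equivalent to
$$
iF=-\tfrac t2e^u\operatorname{diag}(1,-1)\,dA \tag{4}
$$
in the orthogonal splitting defined by $S^{-1}$. In particular, the solutions of $(P_0)$ are the flat metrics on $V$.

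**Lemma 5.** For every line subbundle $L$, up to an additive constant independent of $H$ and $t$,
$$
\mathcal D_t=\int\Big(\tfrac14|\nabla v|^2+\frac{\mu\, v}{g-1}+4e^v|\theta|^2\Big)+t\int e^u. \tag{5}
$$
Moreover,
$$
e^{u/2}=e^{v/2}|s_1|^2+e^{-v/2}|s_2|^2,\qquad s_1=s_1^0-\zeta s_2, \tag{6}
$$
where $(s_1^0,s_2)$ are the components of $s\in H^0(V\otimes S)$ in the fixed splitting.

*Proof.* Both sides of (6) equal $|s|_H^2$. Let $M_L$ be the first integral in (5). In the orthogonal splitting, a variation of $H$ has
$$H^{-1}\dot H=\begin{pmatrix}\dot v/2&-\dot\zeta\\-\kappa\bar{\dot\zeta}&-\dot v/2\end{pmatrix}.$$
Integration by parts and (3) give
$$\dot M_L=2\int\dot v\,iF_{11}-8\operatorname{Re}\int\dot\zeta\,\overline{\partial_z(\kappa\vartheta)}\,dx\,dy=2\int\operatorname{tr}(H^{-1}\dot H\,iF).$$
The right side, which is the variation of Donaldson's functional [D], does not depend on $L$. The space of metrics is connected, so $M_L-M_{S^{-1}}$ is constant. Finally, $M_{S^{-1}}=\mathcal D_0$. ∎

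If $L=S(-D)$, then $s_2$ is holomorphic with divisor $D$, and $s_1=s_1^0\neq0$ on $D$.

## 3. A Moser–Trudinger inequality with movable zeros

Write $E(f)=\int|\nabla f|^2$, and let $d$ be the distance on $X$.

**Proposition 6.** For every $n\ge1$ there is a constant $C$ with the following property. For every $f\in H^1(X)$ of mean zero, there are points $x_1,\dots,x_{n-1}$ such that
$$\int e^{f}\prod_{j=1}^{n-1}d(\cdot,x_j)^2\le C\,(1+E(f))\exp\frac{E(f)}{16\pi n}.$$

*Proof.* All balls have radius at most a fixed small $r_0$, and $f_B$ denotes the mean of $f$ over $B$.

*Step 1.* For balls $B_i=B(x_i,r_i)$, $1\le i\le n$, put $d_{ij}=d(x_i,x_j)+r_i+r_j$. We claim that
$$
\sum_if_{B_i}+2\sum_{i,j}\log d_{ij}\le\frac{E(f)}{16\pi}+C. \tag{7}
$$
The Green function satisfies $G\le-\frac1{2\pi}\log d+C$. Its mean over $B_i\times B_j$ is therefore at most $-\frac1{2\pi}\log d_{ij}+C$. Indeed, this holds pointwise if $d(x_i,x_j)\ge2(r_i+r_j)$, and otherwise it follows by averaging first over the larger ball.

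Let $\phi$ be the sum over $i$ of the means of $G(\cdot,y)$ over $y\in B_i$. Then $E(\phi)\le-\frac1{2\pi}\sum_{i,j}\log d_{ij}+C$, and
$$\sum_i f_{B_i}=\int\nabla f\cdot\nabla\phi\le \frac{E(f)}{16\pi}+4\pi E(\phi).$$
This proves (7).

*Step 2.* Around each point take the largest ball of radius at most $r_0$ on which $f$ has energy at most $1$. Besicovitch's theorem gives a subcover $\mathcal B$ with bounded overlap. Each ball has energy $1$ or radius $r_0$, so $\#\mathcal B\le C(1+E(f))$. Trudinger's inequality, rescaled to a ball $B\in\mathcal B$ of radius $r$, gives
$$
\int_Be^f\le Cr^2e^{f_B}. \tag{8}
$$

*Step 3.* Choose $B_1,\dots,B_n\in\mathcal B$, with repetitions allowed, to maximize
$$\sum_i(f_{B_i}+2\log r_i)+2\sum_{i<j}\log d_{ij}.$$
Put $T_i=f_{B_i}+2\log r_i+2\sum_{j\ne i}\log d_{ij}$. By (7), after relabelling, $T_n\le E(f)/(16\pi n)+C$.

Replacing $B_n$ by any $B=B(x,r)\in\mathcal B$ cannot increase the maximized quantity. Hence
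$$r^2e^{f_B}\prod_{j<n}\big(d(x,x_j)+r+r_j\big)^2\le e^{T_n}.$$
On $B$ we have $d(\cdot,x_j)\le d(x,x_j)+r$. So (8) gives $\int_Be^f\prod_{j<n}d(\cdot,x_j)^2\le Ce^{T_n}$. Summing over $\mathcal B$ finishes the proof. ∎

### The reduced functional

For $u\in H^1(X)$ define
$$Q(u)=\max_{q\in H^0(K^2)}\Big(2\operatorname{Re}\langle\beta,q\rangle-\int e^{-u}|q|^2\Big)=\max_{q\neq0}\frac{|\langle\beta,q\rangle|^2}{\int e^{-u}|q|^2},$$
where $|q|=|q(z)|/\lambda$. Let $q_u$ be the maximizer in the first expression.

By Cauchy–Schwarz, $Q(u)\le\int e^u|b|^2$ for every $b\in\beta$. For smooth $u$, the equation for $q_u$ and Serre duality show that $b_u=e^{-u}\bar q_u/\lambda$ represents $\beta$, and it attains equality.

The function $Q$ is positive and increasing, and $Q(u+a)=e^aQ(u)$ for constants $a$. It is a rational function of the Gram matrix of $\int e^{-u}|q|^2$. Hence it is smooth and weakly sequentially continuous on $H^1$, with compact derivatives. We have $Q'(u)\phi=\int e^{-u}|q_u|^2\phi$. Moreover,
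$$
Q''(u)(\phi,\phi)=-\int e^{-u}|q_u|^2\phi^2\le0 \tag{9}
$$
whenever $\int \phi\, e^{-u}\langle q,q_u\rangle=0$ for all $q\in H^0(K^2)$. These are at most $6g-6$ real conditions on $\phi$.

By elliptic regularity, the solutions of $(P_t)$ are exactly the critical points on $H^1(X)$ of
$$I_t(u)=\tfrac14E(u)-\int u+t\int e^u+4Q(u).$$
Also $\inf I_t=\inf\mathcal D_t$.

Fix a nonseparating smooth simple closed curve $\gamma$, and a continuous map $\chi:X\to S^1\subset\mathbb C$ that restricts to a homeomorphism on $\gamma$. For $k\geq 0$ put
$$\Psi_k(u)=\Big(\int e^u\chi^j\Big)_{1\le j\le k}\in\mathbb C^k.$$
For $w$ of mean zero, put $A_+=\log\int e^w$ and $A_-=-\log Q(w)$. Jensen's inequality gives $A_+>0$. Let $w^\pm$ be the positive and negative parts of $w$.

**Proposition 7.** For every $w\in H^1(X)$ of mean zero,
$$
16\pi m\,A_-\le E(w^-)+C\sqrt{E(w)}+C. \tag{10}
$$
If $\Psi_k(w)=0$, then also
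$$
16\pi(k+1)A_+\le E(w^+)+C\sqrt{E(w)}+C. \tag{11}
$$

*Proof.* By Poincaré's inequality, the means of $w^\pm$ are at most $C\sqrt{E(w)}$.

Since $m-1\le2g-3$, the spaces $H^0(K^2(-x_1-\dots-x_{m-1}))$ form a vector bundle over $X^{m-1}$. By the definition of $m$, the functional $\beta$ is nonzero on every fibre. By compactness, every fibre contains a $q$ with $\langle\beta,q\rangle=1$ and $\sup|q|\le C$. The Schwarz lemma gives $|q|\le C\prod_j d(\cdot,x_j)$. Thus, for any choice of the points,
$$\frac1{Q(w)}\le C\int e^{w^-}\prod_{j=1}^{m-1}d(\cdot,x_j)^2.$$
Proposition 6, applied to $w^-$ minus its mean, gives (10).

Inequality (11) is of the type introduced by Aubin and Chen–Li [CL]. Consider the probability measures on $X$ for which $\chi,\dots,\chi^k$ have integral zero. Each has at least $k+1$ points in its support, because the integral of $\prod_{i\le k}|\chi-\chi(x_i)|^2$ equals the positive constant term of this trigonometric polynomial. These measures form a weakly compact set. So there is $c_1>0$ such that each gives mass at least $c_1$ to each of $k+1$ open sets $\Omega_i$ at mutual distance at least $c_1$.

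Apply this to $e^w/\int e^w$, and let $f$ be $w^+$ minus its mean. By (8), there are balls $B_i$ meeting $\Omega_i$ with
$$A_+\le f_{B_i}+2\log r_i+C\sqrt{E(w)}+C.$$
For $i\neq j$ we have $d_{ij}\ge c_1$. Summing over $i$ and using (7) gives (11). ∎

## 4. Proof of Theorem 1

**Necessity.** Suppose $H$ is flat. Integrating (3) gives $2\pi\mu+2\int e^v|\theta|^2=0$ for every line subbundle. Thus $\mu\le0$. If $\mu=0$, then $\theta=0$, so $V$ splits holomorphically. By Lemma 4, $\beta$ is stable or split.

**Stable classes.** Write $u=w+\bar u$, with $\bar u$ the mean of $u$, and put $x=\bar u-A_-$. Then
$$I_0(u)=\Big(\tfrac14E(w)-4\pi(g-1)A_-\Big)+\Big(4e^x-4\pi(g-1)x\Big).$$
Since $m>g-1$, inequality (10) bounds the first bracket below by $c_1E(w)-C$ with $c_1>0$. The second bracket is bounded below and proper in $x$. So on a sublevel set of $I_0$, the quantities $E(w)$ and $x$ are bounded, and hence so are $A_-$ and $\bar u$. The direct method gives a minimizer.

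Suppose $H$ and $HP$ are both flat. In a flat $H$-unitary frame we have $\partial_{\bar z}(P^{-1}P_z)=0$, so
$$(\operatorname{tr}P)_{z\bar z}=\operatorname{tr}(P_z^*P^{-1}P_z)\ge0.$$
Since $X$ is closed, $P$ is parallel. If $P\ne1$, its eigenspaces are subbundles of degree zero, contradicting $m\ge g$. This proves uniqueness.

**Split classes.** Use a holomorphic splitting $V=L\oplus L^{-1}$ with $\mu=0$ and $\theta_0=0$. By (3), the flat metrics are
$$\mathcal F=\{(v,\zeta):\ v\text{ constant},\ \zeta\in H^0(L^2)\},$$
and by (5) they minimize $\mathcal D_0$. If $L^2\not\cong\mathcal O$, then $\mathcal F=\mathbb R$. Otherwise $V=L\otimes\mathbb C^2$, and $\mathcal F$ is the space $\mathbb H^3$ of positive Hermitian forms of determinant one on $\mathbb C^2$.

For a suitable holomorphic splitting, any given geodesic of $\mathcal F$ has the form $(v,\zeta)=(a,0)$, $a\in\mathbb R$. By (6), the area along it is
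$$e^a\int|s_1|^4+2\int|s_1|^2|s_2|^2+e^{-a}\int|s_2|^4,\qquad s_1,s_2\not\equiv0.$$
So the area has positive definite Hessian on $\mathcal F$ and tends to infinity along every ray. It is therefore proper, with a unique critical point, which is a nondegenerate minimum.

**Boundedness.** The stable case was treated above. Otherwise use (5) with $\mu=g-1-m$. If $\mu=0$, the first integral is nonnegative. If $\mu>0$, it tends to $-\infty$ along constants $v\to-\infty$. ∎

**A direct check of non-uniqueness.** In the split case, write $s_1,s_2$ as holomorphic functions, using flat unitary frames of $L^{\pm1}$ and the frame $dz^{1/2}$ of $S$. For $r>0$ put
$$N=r|s_1|^2+r^{-1}|s_2|^2,\qquad e^u\lambda=N^2,\qquad q=s_2s_1'-s_1s_2',\qquad b=\bar q/N^2.$$
The identity $(\log N)_{z\bar z}=|q|^2/N^2$ is the first equation of $(P_0)$. With $\omega=s_1s_2\,dz$ we have
$$b=\omega^{-1}\,\bar\partial\big(r|s_1|^2/N\big).$$
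By Stokes' theorem, the class of $b$ is $-\pi\sum_{s_2(p)=0}\operatorname{Res}_p(\,\cdot/\omega)$, which does not depend on $r$. The area does depend on $r$. This family is the López–Ros deformation [LR] of the associated minimal surface in $\mathbb R^3$.

## 5. Proof of Theorem 2

We construct solutions by the analytic implicit function theorem in Hölder spaces $C^{j,\alpha}$. For $t>0$ they coincide with $(u_t,b_t)$, by the uniqueness theorem of [HLT].

**Stable classes.** At $t=0$, the linearization of (4) at the flat metric is a nonzero multiple of the connection Laplacian on trace-free self-adjoint endomorphisms of $V$. A nonzero element of its kernel would be parallel and would split $V$ into line bundles of degree zero. So the linearization is invertible, and (a) follows.

In the other cases take $L=S(-D)$ with $D$ minimal, so that $\mu=g-1-m\ge0$. By Lemma 5, $(P_t)$ is equivalent to the Euler–Lagrange system
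$$
\begin{aligned}
\tfrac12\Delta v&=\frac\mu{g-1}+4e^v|\theta|^2+t\big(e^v|s_1|^4-e^{-v}|s_2|^4\big),\\
2\bar\partial^*(e^v\theta)&=t\big(e^v|s_1|^2+|s_2|^2\big)s_1s_2^*.
\end{aligned} \tag{12}
$$
Here $\theta=\theta_0+\bar\partial\zeta$, $s_1=s_1^0-\zeta s_2$, and $s_2^*$ is the metric dual of $s_2$.

Below, $a\in\mathbb R$ and $\zeta^0\in H^0(L^2)$. A tilde denotes a function of mean zero or a section orthogonal to $H^0(L^2)$.

**Split classes.** Take $\theta_0=0$. Substitute $v=a+t\tilde v$ and $\zeta=\zeta^0+t\tilde\zeta$, and divide (12) by $t$. The resulting system is analytic at $t=0$.

At $t=0$, its projection to $\mathbb R\times H^0(L^2)$ says that $(a,\zeta^0)$ is a critical point of the area on $\mathcal F$. This point is unique and nondegenerate by Section 4. The remaining equations determine $\tilde v$ and $\tilde\zeta$ by inverting $\Delta$ and $\bar\partial^*\bar\partial$. The linearization is block triangular with invertible diagonal blocks. This completes (a).

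**Unstable classes.** Put $t=\varepsilon$ and $v=\log\varepsilon-\psi$. Then (12) becomes
$$
\begin{aligned}
\tfrac12\Delta\psi&=e^\psi|s_2|^4-\frac\mu{g-1}-4\varepsilon e^{-\psi}|\theta|^2-\varepsilon^2e^{-\psi}|s_1|^4,\\
2\bar\partial^*(e^{-\psi}\theta)&=\big(|s_2|^2+\varepsilon e^{-\psi}|s_1|^2\big)s_1s_2^*.
\end{aligned}
$$
At $\varepsilon=0$, the first equation involves only $\psi$. It is the Euler–Lagrange equation of
$$\int\Big(\tfrac14|\nabla\psi|^2-\frac{\mu\,\psi}{g-1}+e^\psi|s_2|^4\Big).$$
This functional is strictly convex. It is coercive by Jensen's inequality, because $\mu>0$ and $\log|s_2|$ is integrable. So there is a unique smooth solution $\psi_0$, and the linearization $-\frac12\Delta+e^{\psi_0}|s_2|^4$ is invertible.

The second equation at $\varepsilon=0$ is linear in $\zeta$, with the positive elliptic operator $2\bar\partial^*e^{-\psi_0}\bar\partial+|s_2|^4$. Again the full linearization is triangular and invertible.

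**Nonsplit classes.** Now $\mu=0$. Choose the splitting so that $\bar\partial^*\theta_0=0$. By Lemma 4, $\theta_0\neq0$. Put $t=\varepsilon^2$ and $v=\log\varepsilon-\psi$. Then (12) becomes
$$
\begin{aligned}
\tfrac12\Delta\psi&=\varepsilon\big(e^\psi|s_2|^4-4e^{-\psi}|\theta|^2\big)-\varepsilon^3e^{-\psi}|s_1|^4,\\
2\bar\partial^*(e^{-\psi}\theta)&=\varepsilon\big(|s_2|^2+\varepsilon e^{-\psi}|s_1|^2\big)s_1s_2^*.
\end{aligned}
$$
Substitute $\psi=a+\varepsilon\tilde\psi$ and $\zeta=\zeta^0+\varepsilon\tilde\zeta$, and divide by $\varepsilon$. The system is analytic at $\varepsilon=0$, where it reads
$$
\begin{aligned}
\tfrac12\Delta\tilde\psi&=e^a|s_2|^4-4e^{-a}|\theta_0|^2,\\
2e^{-a}\bar\partial^*(\bar\partial\tilde\zeta-\tilde\psi\theta_0)&=|s_2|^2s_1^0s_2^*-|s_2|^4\zeta^0.
\end{aligned}
$$
The mean of the first equation gives $e^{2a}=4\int|\theta_0|^2/\int|s_2|^4$, and that equation then determines $\tilde\psi$. The projection of the second equation to $H^0(L^2)$ determines $\zeta^0$, and that equation then determines $\tilde\zeta$. Each step has invertible linearization, so the implicit function theorem applies. In this case $\psi_0=a$.

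**Consequences.** In the last two cases, (6) gives (1). The Poincaré–Lelong formula gives
$$\Delta\log|s_2|^2=4\pi\sum n_p\delta_p-\frac m{g-1}.$$
Together with the equation for $\psi_0$, this shows that the limit metric $e^{\psi_0}|s_2|^4g_X$ has curvature $-1$ or $0$ respectively, with the stated cone angles.

By (1) and dominated convergence, $\log(\varepsilon e^{u_t})\to\psi_0+2\log|s_2|^2$ in $L^1$. Also $te^{u_t}$ converges uniformly, to $e^{\psi_0}|s_2|^4$ or to $0$ respectively. Hence
$$8e^{u_t}|b_t|^2=\Delta\log(\varepsilon e^{u_t})+2-2te^{u_t}\longrightarrow8\pi\sum n_p\delta_p$$
as distributions. The left side is nonnegative, so the convergence holds as measures. Together with (a) and the integrated form of $(P_t)$, this proves (c).

By (2) for the subbundle $S^{-1}$, we have $q=-s\wedge\nabla_zs$. Evaluating this expression with (2) for $L$ gives
$$q=s_2\,\partial_zs_1-s_1\,\partial_zs_2+s_1s_2\,\partial_z\log\kappa+\kappa\bar\vartheta s_1^2,\qquad\kappa=\varepsilon e^{-\psi}\kappa_0^2.$$
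The right side converges as $\varepsilon\to0$, and its last term tends to zero. At a point $p$ of $D$, the limit of $s_1\partial_zs_2$ vanishes to order exactly $n_p-1$. The other two terms are $O(|z|^{n_p})$. This proves the claim about $q_t$.

Finally, let $1\le\deg D\le g-2$. Choose $\beta\in\langle D\rangle$ outside the finitely many proper subspaces $\langle D_1\rangle$ with $D_1<D$. Then $S(-D)$ is a subbundle of positive degree. All other line subbundles have negative degree, so $D$ is the minimal divisor of $\beta$. ∎

## 6. Proof of Theorem 3

Put $\tau=c^2-1=-t>0$.

### The obstructions

Let $P=\int e^u|b|^2=\langle\beta,q\rangle$. Integrating $(P_t)$ gives $4P=4\pi(g-1)+\tau\mathcal A$. On the other hand,
$$P\le\|\beta\|_T\int e^u|b|\le\|\beta\|_T\sqrt{P\mathcal A}.$$
This gives the first inequality in (a).

By (4), the eigenvalues of $iF$ are $\pm\frac\tau2e^u\,dA$. So (3) gives $2\pi\mu\le\int iF_{11}\le\tau\mathcal A/2$ for every line subbundle. Taking $\mu=g-1-m$ gives the second inequality.

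### Multiplicity

Let $\beta$ be stable, let $\tau$ be small, and put $\ell=\log(1/\tau)$. Constants $C$ below do not depend on $\tau$. For each $k=0,\dots,m-g$ we find a critical point of $I_t$ with
$$
4\pi(k+\tfrac12)\ell-C\le I_t(u)\le4\pi(k+1)\ell+C. \tag{13}
$$
For small $\tau$ these intervals are disjoint. They lie above the bounded level of the solution from Theorem 2(a). This gives $m-g+2$ solutions.

We use three known results.

- **Min-max with index bound** ([LS], [G, Ch. 10]). Let $J$ be a smooth functional on a Hilbert space that satisfies the Palais–Smale condition and has Fredholm Hessians. Fix a continuous map $\Gamma$ from $S^{n-1}$ into the space. Suppose the infimum of $\max J$ over extensions of $\Gamma$ to the $n$-ball exceeds $\max J\circ\Gamma$. Then there is a critical point at that level with Morse index at most $n$.
- **Korevaar's inequality** [K]. The Laplace eigenvalues of any metric $h$ on $X$ satisfy $\lambda_j(h)\operatorname{Area}(h)\le C(g+1)j$.
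- **Carathéodory's theorem** [GS, Ch. 4]. For $k\ge1$, the first $k$ Fourier moments map the probability measures on $S^1$ supported on at most $k$ points homeomorphically onto the boundary of a convex body in $\mathbb C^k$. This body contains $0$ in its interior.

Fix $r_1$, smaller than the injectivity radius, such that the $2r_1$-neighbourhood of $\gamma$ is an annulus. The $\bar\partial$-equation is solvable on an annulus. So we can choose $b_0\in\beta$ that vanishes on the $r_1$-neighbourhood of $\gamma$.

**Step 1: truncation.** Write $\mathcal A=\int e^u$, and let $R\geq1$ be a constant to be fixed shortly. Choose a smooth convex function $\varphi$ with $\varphi(a)=\tau a$ for $a\le R/\tau$, and with $\varphi'(a)\ge4\sup|b_0|^2$ for large $a$. Set
$$J(u)=I_0(u)-\varphi(\mathcal A)\le I_t(u).$$
Since $Q(u)\le\mathcal A\sup|b_0|^2$, for large $\mathcal A$ we have
$$J'(u)1=-4\pi(g-1)+4Q(u)-\varphi'(\mathcal A)\mathcal A\le-4\pi(g-1).$$
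So $\mathcal A$ is bounded along any Palais–Smale sequence. By Jensen's inequality, $\bar u$ is bounded above. The bound on $J$ then bounds $E(u)$, and bounds $\bar u$ below. The gradient of $J$ is half the identity plus a compact map. Hence the Palais–Smale condition holds and the Hessians are Fredholm.

Let $u$ be a critical point of $J$ with index at most $2k+1\le2g$. It is smooth by elliptic regularity. By (9) and the convexity of $\varphi$,
$$J''(u)(\phi,\phi)\le\tfrac12E(\phi)-\tau\int e^u\phi^2$$
on a subspace of codimension at most $6g-6$. Hence $\lambda_{8g}(e^ug_X)\ge2\tau$. Korevaar's inequality gives $\tau\mathcal A\le C_g$, with $C_g$ depending only on $g$.

Fix $R>C_g$. Then $J=I_t$ near every such critical point, so $u$ solves $(P_t)$.

**Step 2: a barrier.** Let $\Sigma$ be the zero set of
$$\Phi(u)=(\tau\mathcal A-1,\Psi_k(u))\in\mathbb R\times\mathbb C^k.$$
We claim that
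$$
J\ge4\pi(k+\tfrac12)\ell-C\quad\text{on }\Sigma. \tag{14}
$$
For $u=w+\bar u\in\Sigma$ we have $A_++\bar u=\ell$ and
$$J(u)+1=\tfrac14E(w)-4\pi(g-1)\bar u+4e^{\bar u-A_-}.$$
If $\bar u<0$, then $A_+>\ell$, and (14) follows from (11).

Suppose $\bar u\ge0$, and put $\nu=1-\frac1{2m}$. Since $E(w)=E(w^+)+E(w^-)$, adding (10) and (11) gives
$$\tfrac14E(w)\ge4\pi\nu\big((k+1)A_++mA_-\big)-C.$$
Also $4e^{\bar u-A_-}\ge4\pi\nu m(\bar u-A_-)-C$. Therefore
$$J(u)\ge4\pi\nu(k+1)A_++4\pi(m-g+\tfrac12)\bar u-C.$$
Both $\nu(k+1)$ and $m-g+\frac12$ are at least $k+\frac12$. This proves (14).

**Step 3: test functions.** For $\Lambda\ge0$ and a probability measure $\sigma$ on $\gamma$, define
$$w_{\Lambda,\sigma}(x)=\log\int_\gamma\left(\frac{1+\Lambda^2r_1^2}{1+\Lambda^2\min\{d(x,y),r_1\}^2}\right)^2d\sigma(y).$$
This function depends continuously on $(\Lambda,\sigma)$ in $H^1$. It is nonnegative, vanishes wherever $b_0\neq0$, and is identically zero for $\Lambda=0$.

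The area $a(\Lambda)=\int e^{w_{\Lambda,\sigma}}$ is independent of $\sigma$, strictly increasing, and asymptotic to $\pi r_1^4\Lambda^2$. As $\Lambda\to\infty$, the measures $e^{w_{\Lambda,\sigma}}dA/a(\Lambda)$ converge weakly to $\sigma$, uniformly in $\sigma$.

If $\sigma$ is supported on $y_1,\dots,y_j$, then $\nabla w_{\Lambda,\sigma}$ is pointwise a convex combination of the gradients $\nabla w_{\Lambda,\delta_{y_i}}$. So
$$E(w_{\Lambda,\sigma})\le\sum_iE(w_{\Lambda,\delta_{y_i}})\le32\pi j\log(2+\Lambda)+C.$$
Define $\Lambda_*$ by $\tau a(\Lambda_*)=4\int|b_0|^2+2$, so that $2\log\Lambda_*=\ell+O(1)$. For such $\sigma$, for $\Lambda\le\Lambda_*$, and for constants $\xi\ge0$, we obtain
$$
J(w_{\Lambda,\sigma}+\xi)\le4\pi j\ell+C+e^\xi\Big(4\int|b_0|^2-\tau a(\Lambda)\Big). \tag{15}
$$
When $\Lambda=\Lambda_*$, the last term equals $-2e^\xi$.

**Step 4: linking.** Fix $p\in\gamma$ and put $\xi_*=\log(2\pi\ell)$. Suppose first that $k\ge1$. Carathéodory's theorem gives a continuous family of measures $\sigma_y$ on $\gamma$, indexed by $y\in S^{2k-1}$. Each $\sigma_y$ is supported on at most $k$ points, and $(\int\chi^jd\sigma_y)_{j\le k}$ is a positive multiple of $y$.

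For each $y$, concatenate the three paths

1. $w_{\Lambda,\sigma_y}$, for $0\le\Lambda\le\Lambda_*$;
2. $w_{\Lambda_*,\sigma_y}+\xi$, for $0\le\xi\le\xi_*$;
3. $w_{\Lambda_*,(1-r)\sigma_y+r\delta_p}+\xi_*$, for $0\le r\le1$.

The two endpoints, $0$ and $w_{\Lambda_*,\delta_p}+\xi_*$, do not depend on $y$. So these paths define a map $\Gamma:S^{2k}\to H^1(X)$. For $k=0$, let $\Gamma$ consist of the two endpoints. In either case, (15) gives
$$J\circ\Gamma\le4\pi k\ell+C.$$

Take as equator the set where $\tau a(\Lambda)=1$ on the first path. The first component of $\Phi\circ\Gamma$ is negative on one open hemisphere and positive on the other. On the equator, for small $\tau$, the vector $\Psi_k$ is nonzero and $\Psi_k/|\Psi_k|$ is uniformly close to $y$. Hence $\Phi\circ\Gamma$ has degree $\pm1$ about the origin, and every extension of $\Gamma$ to the ball meets $\Sigma$. For $k=0$ this is the intermediate value theorem.

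By (14), the min-max level is at least $4\pi(k+\frac12)\ell-C$. For small $\tau$ this exceeds $\max J\circ\Gamma$.

For the upper bound, run paths 1 and 2 with all measures $\sigma$ supported on at most $k+1$ points of $\gamma$. This family is parametrized by a cone, and $\Gamma$ factors through that cone. So $\Gamma$ extends to the ball within this family. By (15), $J\le4\pi(k+1)\ell+C$ on the extension.

The min-max theorem now gives a critical point of $J$ with index at most $2k+1$ and level in the range (13). By Step 1, it solves $(P_t)$. ∎
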